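\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtwo}{Theorem \ref{thm:2}}
\newtheorem*{introthree}{Theorem \ref{thm:3}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Fat}{\mathrm{Fat}}
\newcommand{\Pun}{\mathrm{Pun}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Triangles and the nef and effective cones of $\Hilb_3\PP^3$}
\author{Claude}
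\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreland determined the cones of effective surfaces and threefolds on the Hilbert scheme of three points in $\PP^3$, together with the dual nef cones. We give a short proof of her theorems. We write her basis classes as pushforwards of Schubert conditions from a variety of labeled triangles. One dimension count then reduces the problem to collinear schemes and planar fat points, and both cases follow from the Schubert relations and one relation among divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert scheme $\HH=\Hilb_3\PP^3$ parametrizes subschemes of length three in $\PP^3$. It is a smooth compactification of the space of triangles, and its Chow ring was described in \cite{RL90} and \cite{FG93}. This makes it a natural place to study positive cones of cycles of intermediate dimension. Such cones are known for few varieties, and they can behave quite differently from cones of divisors; see \cite{DELV11}, \cite{CLO16}. Ryan and Stathis \cite{RS21} found the cones of surfaces and threefolds on $\Hilb_3\PP^2$, and Moreland \cite{Mor24} found them on $\HH$.

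The purpose of this paper is to give a simpler proof of Moreland's two theorems. The generators are listed in Section \ref{sec:cones}, and are rewritten in her coordinates in Appendix \ref{app}.

\begin{introtwo}
The cones $\Eff_2(\HH)$ and $\Nef^2(\HH)$ are polyhedral, with $7$ and $8$ extremal rays. Every ray is spanned by an explicit effective cycle.
\end{introtwo}

\begin{introthree}
The cones $\Eff_3(\HH)$ and $\Nef^3(\HH)$ are polyhedral, with $13$ and $26$ extremal rays. Every ray is spanned by an explicit effective cycle.
\end{introthree}

The proof in \cite{Mor24} goes through the seven $\mathrm{PGL}_4$-orbits of $\HH$. It finds the positive cones of four orbit closures, and computes the classes of their generators using the intersection tables of \cite{RL90}, the planar results of \cite{RS21}, and computer algebra.

We work instead on a variety $T\to\HH$ that records the three vertices, one side and the plane of a triangle. Each of Moreland's basis classes is the pushforward of a Schubert condition on these data. The map $T\to\HH$ is finite except over the collinear schemes and the planar fat points, where the fibers are curves. It follows at once that a subvariety contained in neither locus meets every basis class nonnegatively. On the two loci we do not classify subvarieties. We restrict the basis classes to them, and the remaining generators can be read off from the resulting formulas.

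\begin{remark}
The cones, the bases and the geometric representatives are due to Moreland, building on Mallavibarrena and Sols \cite{MS90} and on \cite{RS21}. The relation $F=H+P$ below is also in \cite{Mor24}, as are the classes we call $\br{\sigma_\lambda}$. Ryan and Stathis observed that an excess of one dimension along a special locus matters only for subvarieties of that locus \cite[Lemma 3]{RS21}; Lemma \ref{lem:pos} is a form of this principle. Varieties of triangles go back to Schubert and Semple; see \cite{Rob88}. Obtaining positivity by pushing forward moving cycles is the idea behind the basepoint free classes of Fulger and Lehmann \cite{FL17}, and Smith \cite{Smi22} uses cycles that move freely away from a controlled locus.
\end{remark}

\begin{remark}
No result of \cite{Mor24} or \cite{RS21} is assumed, and no computer is used. The only numerical information we import is the rank of the Chow groups.
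\end{remark}

Section \ref{sec:prelim} collects the standard facts we need. Section \ref{sec:chow} introduces $T$, proves the positivity lemma and constructs dual bases. Section \ref{sec:loci} treats the two special loci, and Section \ref{sec:cones} proves the theorems. Appendix \ref{app} contains the change of coordinates.

\section{Preliminaries on Hilbert schemes of points}\label{sec:prelim}

\subsection{Groups of cycles and positive cones}
We work over $\mathbb C$, with rational coefficients. The variety $\HH$ is smooth, projective and irreducible of dimension $9$. The groups $A_k(\HH)$ and $A^k(\HH)$ are dual under intersection, and have dimension $2,6,10$ for $k=1,2,3$ \cite[Lemma 4.5]{RL90}. The cone $\Eff_k(\HH)$ is generated by the classes of $k$-dimensional subvarieties, and $\Nef^k(\HH)$ is its dual. Subvarieties are irreducible.

A \emph{triangle} is a set of three non-collinear points. A \emph{fat point} is a subscheme defined in some plane by the square of the ideal of a point. Let $\Col\subset\HH$ be the locus of collinear schemes, a $\PP^3$-bundle over $\GG(1,3)$. Let $\Fat\subset\HH$ be the locus of fat points, which is the flag variety of pairs (point, plane). These loci are smooth, closed and disjoint. A scheme outside $\Col$ lies in a unique plane, while a scheme in $\Col$ lies in a pencil of planes. A scheme outside $\Fat$ has finitely many subschemes of length two, while a fat point has a $\PP^1$ of them.

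\subsection{Three standard tools}
\begin{enumerate}
\item[(A)] The nested Hilbert scheme of pairs $d\subset\Gamma\subset\PP^2$, of lengths two and three, is irreducible \cite{Che98}, \cite{ES98}.
\item[(B)] Kleiman's theorem \cite{Kle74}: given a map from a variety to a homogeneous space, the preimage of a general translate of a subvariety is empty, or is generically reduced of the expected dimension. In particular, effective classes on a projective homogeneous space are nef.
\item[(C)] Let $\pi\colon T\to\HH$ be a map from a projective variety of dimension $9$, and let $S\subset\HH$ be a subvariety of dimension $k$. Since $\HH$ is smooth, there is a refined pullback $\pi^![S]\in A_k(\pi^{-1}S)$. For any polynomial $m$ in Chern classes on $T$,
\[
\pi_*(m\cap[T])\cdot[S]=\pi_*(m\cap\pi^![S])\quad\text{in }A_*(S).
\]
If $\dim\pi^{-1}S\le k$, then $\pi^![S]$ is a sum of all the components of $\pi^{-1}S$ with positive coefficients. See \cite[Propositions 6.3, 7.1 and 8.1.1]{Ful98}.
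\end{enumerate}

\section{The Chow groups of $\Hilb_3\PP^3$}\label{sec:chow}

\subsection{Labeled triangles}
Let
\[
T\subset\HH\times(\PP^3)^3\times\GG(1,3)\times\PP^{3*}
\]
be the closed set of tuples $(\Gamma,p_1,p_2,p_3,l,\Lambda)$ such that $\Gamma$ has cycle $p_1+p_2+p_3$, the divisor $p_1+p_2$ of the line $l$ is a subscheme of $\Gamma$, and $\Gamma$ lies in the plane $\Lambda$. Note that $p_1,p_2\in l\subset\Lambda$. By (A), applied in $\Lambda$, every tuple is a limit of labeled triangles. So $T$ is irreducible of dimension $9$, and the projection $\pi\colon T\to\HH$ has degree $6$.

Let $h_i$ and $t$ be the hyperplane classes pulled back by $p_i$ and $\Lambda$, and let $\sigma_\lambda$ be the Schubert classes pulled back by $l$. Thus $\sigma_1,\sigma_{11},\sigma_2,\sigma_{21}$ ask that $l$ meet a line, lie in a plane, contain a point, or belong to a pencil. For a polynomial $m$ in these classes, put
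\[
\br m=\tfrac12\,\pi_*(m\cap[T])\in A^*(\HH),\qquad\text{so that }\br1=3.
\]

A \emph{condition} is a monomial $m=h_1^{a_1}h_2^{a_2}h_3^{a_3}\sigma_\lambda t^b$, imposed by choosing a general Schubert variety in each factor. By (B), it cuts out a generically reduced locus in $T$ in which triangles are dense. A general triangle in the image has $1$, $2$ or $6$ labelings that satisfy $m$, and accordingly the image has class $2\br m$, $\br m$ or $\frac13\br m$. Table \ref{tab:test} lists sixteen such images, which we call the \emph{test classes}. They are the members of Moreland's extended MS bases of $A^2(\HH)$ and $A^3(\HH)$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Class & Condition on a triangle\\ \hline
$\wt A=\frac13\br{t^2}$ & its plane contains a given line\\
$\wt B=\br{h_3\sigma_1}$ & a side meets a line, and the opposite vertex is on a plane\\
$\wt C=2\br{h_1h_2}$ & one vertex on each of two planes\\
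$\wt D=\br{\sigma_{11}}$ & a side lies in a plane\\
$\wt E=\br{h_3^2}$ & a vertex is on a line\\
$M=\br{\sigma_2}$ & a side passes through a point\\ \hline
$\wt U=2\br{h_1h_3^2}$ & one vertex is on a plane, and another on a line\\
$\wt V=\br{h_3^2\sigma_1}$ & a side meets a line, and the opposite vertex is on another line\\
$\wt W=2\br{h_1h_2h_3}$ & one vertex on each of three planes\\
$\wt X=\br{h_3\sigma_{11}}$ & a side lies in a plane, and the opposite vertex is on another plane\\
$\wt Y=\frac13\br{t^3}$ & it lies in a given plane\\
$\wt Z=2\br{h_1\sigma_{11}}$ & a side lies in a plane, with an endpoint on a line of that plane\\
$N_1=\br{h_3\sigma_2}$ & a side passes through a point, and the opposite vertex is on a plane\\
$N_2=\br{\sigma_{21}}$ & a side belongs to a pencil\\
$N_3=\br{h_3^3}$ & a vertex is a given point\\
$N_4=\br{\sigma_2t}$ & a side passes through a point, and its plane through another
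\end{tabular}
\caption{The test classes in codimensions $2$ and $3$.}\label{tab:test}
\end{table}

We also need the divisors $H=\br{h_1}=\br{h_2}=\br{h_3}$, $F=\br{\sigma_1}$ and $P=\frac13\br t$.

\begin{lemma}\label{lem:F}
We have $F=H+P$.
\end{lemma}

\begin{proof}
Fix two points $Q,R$, and let a third point move on a line. If the line is skew to $QR$, the resulting curve has degrees $(H,F,P)=(1,2,1)$. If the line meets $QR$ only at $Q$, the degrees are $(1,1,0)$. These are plain counts: the intersections occur in the open orbit of triangles, so they are transverse by (B). The two curves are independent, so they span $A_1(\HH)$, and $F-H-P$ vanishes on both.
\end{proof}

\subsection{Positivity}
For a condition $m$, let $\Delta_m\subset\HH$ be the union of $\Col$, if $m$ involves $t$, and $\Fat$, if $m$ involves some $\sigma_\lambda\neq1$.

\begin{lemma}\label{lem:pos}
Let $m$ be a condition of degree $k$, and let $S\subset\HH$ be a $k$-dimensional subvariety not contained in $\Delta_m$. Then $\br m\cdot S\ge0$. The inequality is strict if and only if some point of $\pi^{-1}S$ satisfies the condition.
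\end{lemma}

\begin{proof}
Forget $\Lambda$ if $m$ does not involve it, and likewise $l$. This replaces $T$ by a birational image $\pi'\colon T'\to\HH$, and does not change $\br m$. The fibers of $\pi'$ are finite outside $\Delta_m$, and have dimension at most one over $\Delta_m$. Since $\dim(S\cap\Delta_m)\le k-1$, we get $\dim\pi'^{-1}S\le k$. By (C), $2\br m\cdot S$ is the degree of $m$ on an effective cycle whose support is $\pi'^{-1}S$. Now apply (B).
\end{proof}

\subsection{The dual bases}
Fix two points, a line and a plane $Q,R\in L\subset\Pi$. For linear spaces $K,K',K''$, we use the following notation for closures of loci in $\HH$:
\begin{itemize}
\item $[K+K'+K'']$: three distinct points, one on each space;
\item $[2K+K']$: a double point supported on $K$, and a separate point on $K'$;
\item $[3K]$: a curvilinear scheme supported at one point of $K$.
\end{itemize}
A subscript $\Pi$ or $\col$ means that, before taking the closure, we keep only the schemes that lie in $\Pi$ or are collinear. Finally, $[3Q]'$ is the closure of the locus of curvilinear schemes supported at $Q$ whose tangent line lies in $\Pi$.

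\begin{table}[ht]
\centering
\begin{tabular}{c|l|lll}
Test class & Subvariety & (i) & (ii) & (iii)\\ \hline
$\wt A$ & $[3Q]_\Pi$ & $M$ & &\\
$\wt B$ & $[2Q+L]_\Pi$ & $M$ & $\wt A$ &\\
$\wt C$ & $[Q+L+L]$ & $M$ & $\wt A$ & $\wt B,\wt D$\\
$\wt D$ & $[2L+Q]_\Pi$ & $M$ & $\wt A$ & $\wt B$\\
$\wt E$ & $[Q+R+\Pi]$ & $M$ & $\wt A$ & $\wt B$\\
$M$ & $[2Q+R]$ & & $\wt A$ &\\ \hline
$\wt U$ & $[Q+\Pi+\Pi]_\col$ & $N_1,N_2,N_4$ & & $\wt V,\wt Z$\\
$\wt V$ & $[2Q+\Pi]_\Pi$ & $N_1,N_4$ & &\\
$\wt W$ & $[L+L+L]$ & $N_1,N_2,N_4$ & $\wt Y$ & $\wt X$\\
$\wt X$ & $[2L+L]_\Pi$ & $N_1,N_2,N_4$ & $\wt Y$ &\\
$\wt Y$ & $[3L]_\Pi$ & $N_1,N_2,N_4$ & &\\
$\wt Z$ & $[2\Pi+Q]_\Pi$ & $N_1,N_2,N_4$ & & $\wt V$\\
$N_1$ & $[2Q+L]$ & & $N_4$ &\\
$N_2$ & $[2L+Q]$ & & $N_4$ & $N_1$\\
$N_3$ & $[Q+R+\PP^3]$ & & $N_4$ & $\wt V,N_1$\\
$N_4$ & $[3Q]'$ & & &
\end{tabular}
\caption{The dual bases. The last three columns are explained in the proof of Proposition \ref{prop:dual}.}\label{tab:dual}
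\end{table}

\begin{proposition}\label{prop:dual}
Each subvariety in Table \ref{tab:dual} has positive intersection with the test class in its row, and zero intersection with the other test classes of that codimension. Hence the test classes are bases of $A^2(\HH)$ and $A^3(\HH)$, and the dual bases are effective.
\end{proposition}

\begin{proof}
Let $S$ be one of the subvarieties. We first show that it is disjoint from general representatives of the other test classes. The cycle of every member of $S$, including the limiting members, has the form shown in the name of $S$. A condition restricts the cycle through its factors $h_i$. In addition, $\sigma_{11}$ and $\sigma_{21}$ put $p_1,p_2$ in a general plane, and $t^3$ puts all three points in a general plane. For most pairs these requirements on the cycle are already incompatible, and we say that the class is \emph{excluded by support}. The pairs that remain are listed in the table, under one of three reasons.
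\begin{enumerate}
\item[(i)] Every member of $S$ lies in $\Pi$, so $l\subset\Pi$. But $M,N_1,N_2,N_4$ require $l$ to contain a general point.
\item[(ii)] Every member of $S$ meets $L$ in length at least two, so $L\subset\Lambda$. But $\wt A,\wt Y,N_4$ require $\Lambda$ to contain a general line.
\item[(iii)] Once the factors $h_i$ are imposed, $l$ moves in a family too small to meet the factor $\sigma_\lambda$. In the case of $\wt Z$ the line moves in a pencil, and in every other case it is fixed.
\end{enumerate}

Next, each $S$ has a member satisfying the condition in its own row. For $\wt A$ and $\wt Y$, take a collinear triple point along the line in which a general admissible $\Lambda$ meets $\Pi$. For $N_4$, take the fat point at $Q$ in the plane through the two given points; it is a limit of curvilinear schemes in that plane tangent to $\Pi$. In the other rows the condition directly prescribes the moving points and the tangent line. No $S$ lies in $\Fat$, and the three that lie in $\Col$ are paired with conditions not involving $t$. So Lemma \ref{lem:pos} gives positivity.

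The two intersection matrices are therefore diagonal and invertible. Their sizes are $6$ and $10$, the ranks of the Chow groups.
\end{proof}

We write $e_A,\dots,e_E,e_M$ and $e_U,\dots,e_Z,e_{N_1},\dots,e_{N_4}$ for the dual bases of $A_2(\HH)$ and $A_3(\HH)$. The coordinates of a cycle are then its intersection numbers with the test classes. We call a class \emph{nonnegative} if all its coordinates are nonnegative.

\section{Analyzing the two special loci}\label{sec:loci}

Let $\Omega$ be $\Fat$ or $\Col$. By (C),
\[
\br m|_\Omega=\tfrac12\pi_*(m\cap\pi^![\Omega]).
\]
So $\br m|_\Omega$ depends only on the restriction of $m$ to $\pi^{-1}\Omega$, and \emph{classes pulled back from $\Omega$ may be moved outside the bracket}. Over $\Omega$ all three points $p_i$ lie on $l$. The relations on the flag varieties $\{p\in l\}$ and $\{l\subset\Lambda\}$ therefore give
\begin{equation}\label{eq:schubert}
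h_i^2=\sigma_1h_i-\sigma_{11},\qquad h_i^3=\sigma_2h_i-\sigma_{21},\qquad
t^2=\sigma_1t-\sigma_2,\qquad t^3=\sigma_{11}t-\sigma_{21}.
\end{equation}
The second of these gives $N_1=N_2+N_3$ on both loci. Together with Lemma \ref{lem:F}, this is all we need. We omit the restriction sign from now on.

\subsection{Planar fat points}
Define
\[
f=e_A-2e_M,\qquad f'=e_Y-2e_{N_1}-2e_{N_2}+e_{N_4}.
\]

\begin{proposition}\label{prop:fat}
The class of a surface in $\Fat$ is a nonnegative multiple of $f$ plus a nonnegative class. The same holds for threefolds, with $f'$ in place of $f$. The fat points supported at $Q$ form a surface of class $f$, and those supported on $L$ form a threefold of class $f'$.
\end{proposition}

\begin{proof}
Here $h=h_1=h_2=h_3$ and $t$ are pulled back from the two hyperplane classes of $\Fat$. Thus $H=3h$ and $P=t$, and Lemma \ref{lem:F} gives $\br{\sigma_1}=3h+t$. By \eqref{eq:schubert},
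\[
\br{\sigma_{11}}=h\br{\sigma_1-h}=ht,\qquad
\br{\sigma_2}=t\br{\sigma_1-t}=3ht-2t^2,\qquad
\br{\sigma_{21}}=\br{\sigma_{11}t-t^3}=ht^2-3t^3.
\]
Put $w=ht^2-t^3$. Substituting in Table \ref{tab:test}, and using $N_1=N_2+N_3$, we find
\begin{align*}
(\wt A,\wt B,\wt C,\wt D,\wt E,M)&=(t^2,\ 3h^2+ht,\ 6h^2,\ ht,\ 3h^2,\ 3ht-2t^2),\\
(\wt U,\wt V,\wt W,\wt X,\wt Y,\wt Z)&=(6h^3,\ 3h^3+h^2t,\ 6h^3,\ h^2t,\ t^3,\ 2h^2t),\\
(N_1,N_2,N_3,N_4)&=(w+3h^3-2t^3,\ w-2t^3,\ 3h^3,\ 3w+t^3).
\end{align*}
The class $w=t^2(h-t)$ is effective: $t^2$ is the class of $\{L\subset\Lambda\}$, the blowup of $\PP^3$ along $L$, and $h-t$ is its exceptional divisor. As $\Fat$ is homogeneous, $w$ and all monomials in $h,t$ are nef on $\Fat$. The formulas now show that $[S]-(t^2\cdot S)f$ is nonnegative for a surface $S$, and that $[S]-(t^3\cdot S)f'$ is nonnegative for a threefold $S$.

On the fat points at $Q$ we have $h=0$ and $t^2=1$. On those supported on $L$ we have $h^2=0$ and $ht^2=t^3=1$, so $w=0$. This gives the last claim.
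\end{proof}

\subsection{Collinear schemes}
Define
\[
c=-e_A+e_B+e_E,\qquad c'=e_V+e_X-e_Y+2e_Z,\qquad c''=e_V+e_{N_1}+e_{N_3}-3e_{N_4}.
\]

\begin{proposition}\label{prop:col}
The class of a surface in $\Col$ is a nonnegative multiple of $c$ plus a nonnegative class. The class of a threefold in $\Col$ is a nonnegative combination of $c',c''$ plus a nonnegative class. The classes of
\[
[2Q+\Pi]_\col,\qquad [3\Pi]_{\Pi,\col},\qquad [2Q+\PP^3]_\col
\]
are positive multiples of $c$, $c'$ and $c''$, respectively.
\end{proposition}

\begin{proof}
Here $l$ is the line containing $\Gamma$, so the $\sigma_\lambda$ are pulled back from $\Col$. Thus
\[
F=3\sigma_1,\quad \wt D=3\sigma_{11},\quad M=3\sigma_2,\quad N_2=3\sigma_{21},\quad
\wt B=\sigma_1H,\quad \wt X=\tfrac12\wt Z=\sigma_{11}H,\quad N_1=\sigma_2H,
\]
and Lemma \ref{lem:F} gives $P=3\sigma_1-H$. Recall that $\sigma_1^2=\sigma_{11}+\sigma_2$, $\sigma_1\sigma_{11}=\sigma_1\sigma_2=\sigma_{21}$, and $N_1=N_2+N_3$. By \eqref{eq:schubert},
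\begin{align*}
\wt E&=\sigma_1H-3\sigma_{11}=\wt B-\wt D,&
\wt A&=\sigma_1P-\sigma_2=\tfrac23M-\wt E,\\
\wt V&=\sigma_1\wt E=\wt X+N_1-N_2=\wt X+N_3,&
\wt Y&=\sigma_{11}P-\sigma_{21}=\tfrac23N_2-\wt X,\\
N_4&=3\sigma_2P=3N_2-3N_1=-3N_3.
\end{align*}
For a surface $S\subset\Col$, these relations say that
\[
[S]=(\wt E\cdot S)\,c+(M\cdot S)(\tfrac23e_A+e_M)+(\wt D\cdot S)(e_B+e_D)+(\wt C\cdot S)\,e_C.
\]
For a threefold, they say that
\[
[S]=(\wt X\cdot S)\,c'+(N_3\cdot S)\,c''+(N_2\cdot S)(\tfrac23e_Y+e_{N_1}+e_{N_2})+(\wt U\cdot S)\,e_U+(\wt W\cdot S)\,e_W.
\]
None of the test classes appearing as coefficients involves $t$, and $S$ is disjoint from $\Fat$. So all the coefficients are nonnegative by Lemma \ref{lem:pos}.

For $[2Q+\Pi]_\col$, the classes $\wt C,\wt D$ are excluded by support, and $M$ by (i). For $[3\Pi]_{\Pi,\col}$, the classes $\wt U,\wt W,N_3$ are excluded by support, and $N_2$ by (i). For $[2Q+\PP^3]_\col$, the classes $\wt U,\wt W,\wt X,N_2$ are excluded by support. In each case one coefficient is left, and it is positive because a subvariety has nonzero class.
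\end{proof}

\section{Nef and effective cones in (co)dimension 2, 3}\label{sec:cones}

A surface or threefold contained in neither $\Fat$ nor $\Col$ has nonnegative class, by Lemma \ref{lem:pos}. Propositions \ref{prop:fat} and \ref{prop:col} cover all other surfaces and threefolds. So the effective cones are contained in the cones generated by the dual bases and the five classes $c,f,c',c'',f'$. All of these generators have the effective representatives given in Propositions \ref{prop:dual}, \ref{prop:fat} and \ref{prop:col}. Therefore
\begin{equation}\label{eq:eff}
\begin{aligned}
\Eff_2(\HH)&=\mathrm{Cone}(e_A,\dots,e_E,e_M,\ c,\ f),\\
\Eff_3(\HH)&=\mathrm{Cone}(e_U,\dots,e_Z,e_{N_1},\dots,e_{N_4},\ c',\ c'',\ f').
\end{aligned}
\end{equation}
In particular these cones are closed. Also, every nef class is a nonnegative combination of test classes, so it is represented by the corresponding combination of the loci in Table \ref{tab:test}. It remains to list the extremal rays.

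\begin{theorem}\label{thm:2}
The cone $\Eff_2(\HH)$ has the $7$ extremal rays
\[
e_B,\quad e_C,\quad e_D,\quad e_E,\quad e_M,\quad -e_A+e_B+e_E,\quad e_A-2e_M.
\]
The cone $\Nef^2(\HH)$ has the $8$ extremal rays
\[
\wt B,\quad\wt C,\quad\wt D,\quad\wt E,\quad\wt A+\wt B,\quad\wt A+\wt E,\quad 2\wt A+2\wt B+M,\quad 2\wt A+2\wt E+M.
\]
All these rays have the effective representatives described above.
\end{theorem}

\begin{proof}
We may drop $e_A=f+2e_M$ from \eqref{eq:eff}. The other seven generators satisfy a single linear relation, $c+f+2e_M=e_B+e_E$. Each side has at least two terms, so no generator is redundant.

Let $x_A,\dots,x_M$ be the coefficients of a class in the test basis. The class is nef exactly when all coefficients are nonnegative and $x_B+x_E\ge x_A\ge2x_M$. The face $x_A=0$ has rays $\wt B,\wt C,\wt D,\wt E$. The slice $x_A=2$ has four vertices, given by $x_C=x_D=0$, $(x_B,x_E)\in\{(2,0),(0,2)\}$ and $x_M\in\{0,1\}$.
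\end{proof}

\begin{theorem}\label{thm:3}
The cone $\Eff_3(\HH)$ has $13$ extremal rays: the ten vectors $e_U,\dots,e_{N_4}$, and
\[
e_V+e_X-e_Y+2e_Z,\qquad e_V+e_{N_1}+e_{N_3}-3e_{N_4},\qquad e_Y-2e_{N_1}-2e_{N_2}+e_{N_4}.
\]
The cone $\Nef^3(\HH)$ has the $26$ extremal rays in Table \ref{tab:nef}. All these rays have the effective representatives described above.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Equalities & Rays\\ \hline
none & $\wt U,\quad\wt V,\quad\wt W,\quad\wt X,\quad\wt Z,\quad N_3$\\
I & $\wt V+\wt Y,\quad\wt X+\wt Y,\quad2\wt Y+\wt Z$\\
III & $3\wt V+N_4,\quad3N_3+N_4$\\
I, II & $2\wt V+2\wt Y+N_i,\quad2\wt X+2\wt Y+N_i,\quad2\wt Y+\wt Z+N_i\qquad(i=1,2)$\\
I, III & $3\wt V+3\wt Y+N_4$\\
II, III & $5\wt V+N_1+2N_4,\quad6\wt V+N_2+2N_4,\quad N_1+5N_3+2N_4,\quad N_2+6N_3+2N_4$\\
I, II, III & $5\wt V+5\wt Y+4N_1+3N_4,\quad3\wt V+3\wt Y+2N_2+N_4,$\\
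& $5\wt X+5\wt Y+3N_1+N_4,\quad10\wt Y+5\wt Z+6N_1+2N_4$
\end{tabular}
\caption{The extremal rays of $\Nef^3(\HH)$.}\label{tab:nef}
\end{table}

\begin{proof}
Each of $c',c'',f'$ has a negative coordinate that no other generator has, so none of them is redundant. If a basis vector were redundant, some nonzero nonnegative combination of $c',c'',f'$ would have at most one positive coordinate. But the $X$ and $Z$ coordinates are positive if $c'$ occurs, the $V$ and $N_3$ coordinates are positive if $c''$ occurs, and $f'$ itself has two positive coordinates.

Let $v,x,y,z,n_i$ be the coefficients of $\wt V,\wt X,\wt Y,\wt Z,N_i$ in a class. The class is nef exactly when all ten coefficients are nonnegative and
\[
\text{(I)}\ \ v+x+2z\ge y,\qquad
\text{(II)}\ \ y+n_4\ge2n_1+2n_2,\qquad
\text{(III)}\ \ v+n_1+n_3\ge3n_4.
\]
A nef class with $s$ nonzero coefficients is extremal exactly when $s-1$ of these inequalities hold as equalities that are independent on those coefficients. Such an equality has a nonzero term on each side. We go through the possible sets of equalities.
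\begin{itemize}
\item None: the class is a single test class, and $\wt Y,N_1,N_2,N_4$ are not nef.
\item I: the support is $y$ and one of $v,x,z$.
\item II: a support containing $y$ violates (I), and one containing $n_4$ violates (III).
\item III: the support is $n_4$ and one of $v,n_3$, since $3N_1+N_4$ violates (II).
\item I, II: the support is $y$, one of $v,x,z$, and one of $n_1,n_2$.
\item I, III: the support must be $v,y,n_4$.
\item II, III: the support contains $n_4$ and one of $n_1,n_2$. It cannot contain $y$, as (I) would require a fourth term. Then $n_4=2n_1+2n_2$, so (III) requires $v$ or $n_3$.
\item I, II, III: the support is $y$, $n_4$, one of $v,x,z$, and one of $n_1,n_2$. By (III) it contains $v$ or $n_1$.
\end{itemize}
On each of these supports the equalities have a unique solution up to scale, and it is nef. The solutions are the entries of Table \ref{tab:nef}.
\end{proof}

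\appendix
\section{The Mallavibarrena--Sols coordinates}\label{app}

Moreland states the effective cones in her extension of the basis of \cite{MS90}. We convert to that basis to recover her statements exactly. Let $L',L''$ be general lines in $\Pi$, and let $O$ be a general point of $\Pi$. Her classes are
\begin{align*}
\alpha&=[Q+L+L],&\beta&=[Q+L+L'],&\gamma&=[Q+L'+L''],&\delta&=[Q+L'+L'],\\
\epsilon&=[Q+R+\Pi],&\mu&=[2Q+R],&U&=[Q+L'+\Pi],&W&=[L+L'+L''],\\
X&=[L+L+L'],&Y&=[L+L+L],&Z&=[Q+L+\Pi],\\
\nu_1&=[2Q+L],&\nu_2&=[2L+Q],&\nu_3&=[Q+R+\PP^3],
\end{align*}
together with two more. The general member of $V$ consists of $Q$ and two points of $\Pi$ collinear with $O$. The last class is $\nu_4=F\cdot N_3\cdot[\Pun]$, where $\Pun\subset\HH$ is the locus of schemes supported at one point.

She also describes $N_4$ as $P\cdot M$, which agrees with Table \ref{tab:test}. Indeed $t=\pi^*P$ away from $\Col$. So $\br{\sigma_2t}-P\cdot M$ is a $6$-cycle supported on the $5$-dimensional locus $M\cap\Col$, and it vanishes.

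\begin{proposition}
We have
\begin{gather*}
\alpha=e_C,\quad\beta=e_B+2e_C+e_D,\quad\gamma=e_A+2e_B+2e_C+e_D,\quad\delta=e_B+e_C,\quad\epsilon=e_E,\\
U=e_U+e_V+e_Z,\quad V=e_U+e_V,\quad Z=e_U+e_Z,\\
W=6e_W+3e_X+e_Y,\quad X=3e_W+e_X,\quad Y=e_W,\\
\mu=e_M,\quad\nu_1=e_{N_1},\quad\nu_2=e_{N_2},\quad\nu_3=e_{N_3},\quad\nu_4=9e_{N_4}.
\end{gather*}
\end{proposition}

\begin{proof}
The members of the first eleven subvarieties lie in $\Pi$, so these subvarieties miss $M$ and the $N_i$. In the other conditions, general planes and lines cut $\Pi$ in general lines and points, and every solution is a reduced scheme. Near a reduced scheme, $\HH$ is \'etale locally $(\PP^3)^3$, and the condition fixes the moving points one after another as transverse intersections of linear spaces. So each coefficient is simply the number of solutions. For example, $\wt B\cdot\gamma=2$: either moving point can lie on the given plane, and the other is then fixed by the condition on the side joining it to $Q$. The counts are those of the planar tables in \cite[Section 2]{RS21}. In the same way $N_3\cdot\nu_3=1$.

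The subvarieties $\mu,\nu_1,\nu_2$ appear in Table \ref{tab:dual}. Each meets its test class in one point, consisting of a double point and a separate point. There $\HH$ is \'etale locally $\Hilb_2\PP^3\times\PP^3$, which is smooth over $\GG(1,3)\times\PP^3$. The three subvarieties map locally isomorphically to $\Sigma_2\times\{R\}$, $\Sigma_2\times L$ and $\Sigma_1\times\{Q\}$, where $\Sigma_\lambda$ denotes a Schubert variety. These meet $\sigma_2$, $h_3\sigma_2$ and $\sigma_{21}$ transversally, so the three intersection numbers are $1$.

Finally, $T_0=\pi^{-1}(\Pun)$ is a $\PP^1$-bundle over the variety of complete flags $(p,l,\Lambda)$. In affine coordinates adapted to a flag, the fiber $\Xi$ consists of the schemes with ideals $(y-sx^2,\,x^3,\,z)$ and the fat point at $s=\infty$. Since $T_0\to\Pun$ is birational and $\pi$ has degree $6$, we have $\pi^![\Pun]=6[T_0]$. Hence $N_3\cdot[\Pun]=3h^3\cap[\Pun]$, where $h$ is the hyperplane class of the support. So $\nu_4$ is represented by a cycle of schemes supported at $Q$, and every test class but $N_4$ is excluded by support. As $h^3\sigma_2t$ is the class of a point on the flag variety,
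\[
N_4\cdot\nu_4=\tfrac12\deg\bigl(\sigma_2t\cdot3h^3\cdot\pi^*F\cap6[T_0]\bigr)=9\,F\cdot\Xi=9\,P\cdot\Xi.
\]
Represent $P$ by the schemes coplanar with the point at infinity on the $z$-axis. This divisor meets $\Xi$ only at $s=0$. Near that point $1,x,x^2$ is a basis of $\mathcal O_\Gamma$, and the divisor is the zero set of the coefficient of $x^2$ in $y$. This function restricts to $s$ on $\Xi$, so $P\cdot\Xi=1$.
\end{proof}

Solving for the dual bases, Theorems \ref{thm:2} and \ref{thm:3} become
\begin{align*}
\Eff_2(\HH)=\mathrm{Cone}(&-\alpha+\delta,\ \ \alpha,\ \ -\alpha+\beta-\delta,\ \ \epsilon,\ \ \mu,\\
&-2\alpha+\beta-\gamma+2\delta+\epsilon,\ \ \alpha-\beta+\gamma-\delta-2\mu),\\
\Eff_3(\HH)=\mathrm{Cone}(&-U+V+Z,\ \ U-Z,\ \ Y,\ \ X-3Y,\ \ W-3X+3Y,\ \ U-V,\\
&\nu_1,\ \ \nu_2,\ \ \nu_3,\ \ \nu_4,\ \ 3U-2V-W+4X-6Y-Z,\\
&U-Z+\nu_1+\nu_3-\tfrac13\nu_4,\ \ W-3X+3Y-2\nu_1-2\nu_2+\tfrac19\nu_4).
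\end{align*}
These are the effective cones of \cite[Section 5]{Mor24}. The nef generators in Section \ref{sec:cones} are already written in her basis, and they agree with hers up to positive scalars.

\end{document}
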